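\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\title{A Short Proof of the Extension Theorem for First Integrals\\
Generated by Powers of an Operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Chanu, Degiovanni and Rastelli that
characterizes the extensions $H$ of a natural Hamiltonian $L$ with a first
integral $F=(p_u+\gamma X_L)^m(G)$. We regard $X_HF$ as a polynomial in $p_u$
and observe that its two leading coefficients generate all the others. This
yields necessity and sufficiency together, with no commutator identity and no
injectivity argument. The constant curvature condition is read off from a
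linear connection. The proof also gives a real form of $H$ that is missing from
the original statement, and we illustrate it in every dimension.

\medskip\noindent
\emph{2020 Mathematics Subject Classification:} 70H06; 70H33; 53C21.
\end{abstract}

\section{Introduction}

Many superintegrable systems have a Hamiltonian
$H=\frac12p_u^2+\alpha(u)L+f(u)$, where $L$ has one degree of freedom fewer
than $H$. The Calogero and Wolfes systems in polar coordinates are examples.
Chanu, Degiovanni and Rastelli \cite{CDR} determined when such an
\emph{extended Hamiltonian} has a first integral $U^m(G)$, with
$U=p_u+\gamma(u)X_L$, $L$ natural and $G$ independent of the momenta. Informally,
\emph{this happens exactly when $G$ solves a Hessian equation and a
compatibility equation with the potential, and $H$ belongs to an explicit list;
the Hessian equation has the maximal number of solutions exactly on spaces of
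constant curvature}. We prove both statements here, for every dimension, every
signature and every $m\ge1$. Our starting point is to expand $U^m(G)$ by the
binomial theorem \emph{before} differentiating it. The coefficients of the
derivative are then obtained from two functions by repeated application
of~$X_L$.

The shortest earlier proof known to us is that of \cite{CDR}, with the
separation step as streamlined in \cite{CDRgen}. It follows the case $n=1$
treated in \cite{CDRpol}. One verifies $[[X_H,U],U]=0$, deduces a formula for
$X_HU^m$, expands $UX_H$, and cancels $U^{m-1}$ by injectivity. Variables are
then separated, a Riccati equation is solved by quadrature, and the curvature is
found from a nonlinear Pfaffian system written with Christoffel symbols. Later
generalizations quote this argument \cite{CDRrat,CRrev} or repeat its commutator
step \cite{CDRttw}. The factorization into shift and ladder functions
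\cite{CRlad}, based on the method of Kuru and Negro, concerns sufficiency only.

Several of our ingredients have appeared before. The binomial expansion is used
in \cite{CDRgen} to write out the integral once it is known to be conserved, and
a verification monomial by monomial is mentioned in \cite{CDRpol} for one
potential with $n=1$ and odd $m$. The Poisson manifold formulation of
Proposition~\ref{prop} is that of \cite{CDRgen}. The connection in
Lemma~\ref{curv} is a standard device of tractor calculus \cite{BEG}; see
\cite[Theorem~6.1]{CEMN} for its use with concircular fields, and \cite{Ta,BG}
for the geometry of the Hessian equation. What we add is the direct route
through formula~\eqref{key}, and the shorter proof that results. None of the
results just cited is used below. We rely only on uniqueness for ordinary
differential equations and, for the curvature statement, on the Frobenius
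theorem.

\section{Main results}

Let $L$ be a function on a Poisson manifold $M$, with Hamiltonian vector field
$X=X_L$, and let $u$ range over an open interval $N$ (a circle can be replaced
by its covering line). All functions are real and smooth. An \emph{extension} of
$L$ is a Hamiltonian on $T^*N\times M$ of the form
\begin{equation}\label{H}
H=\tfrac12p_u^2+\alpha(u)L+f(u),\qquad \alpha\not\equiv0 .
\end{equation}
Its vector field is
\[
X_H=p_u\partial_u+\alpha X-W\partial_{p_u},\qquad W=\alpha'L+f'.
\]
Fix an integer $m\ge1$, a function $\gamma(u)$ and a function $G$ on $M$, and put
$U=p_u+\gamma X$. Since $X$ annihilates $u$, $p_u$ and $L$, it treats $\gamma$,
$p_u$ and $W$ as constants. In particular,
\begin{equation}\label{F}
F=U^m(G)=\sum_{k=0}^m\binom mk p_u^{m-k}\gamma^kX^kG .
\end{equation}

\begin{proposition}\label{prop}
Suppose $XG\not\equiv0$. Then $X_HF=0$ if and only if there are real constants
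$c$, $L_0$, $A$, $f_0$ with
\begin{gather}
X^2G=-2m(cL+L_0)G,\label{osc}\\
\alpha=-m\gamma'=m(c\gamma^2+A),\qquad f=mL_0\gamma^2+f_0.\label{rad}
\end{gather}
\end{proposition}

\begin{proof}
The three summands of $X_H$ respectively raise, preserve and lower the degree in
$p_u$. The term $k=0$ of \eqref{F} is independent of $u$, so $X_HF$ has degree at
most $m$. Its coefficient of $p_u^{m-k}$ comes from the terms $k+1$, $k$, $k-1$
of \eqref{F}, where present, and is
\[
(k+1)\tbinom m{k+1}\gamma^k\gamma'X^{k+1}G+\tbinom mk\alpha\gamma^kX^{k+1}G
-(m-k+1)\tbinom m{k-1}W\gamma^{k-1}X^{k-1}G .
\]
The first and last numerical factors equal $(m-k)\binom mk$ and $k\binom mk$.
Hence this coefficient is
\begin{equation}\label{key}
\binom mk\big[(\gamma X)^kE_0-k(\gamma X)^{k-1}E_1\big],\qquad
E_0=(\alpha+m\gamma')XG,\quad E_1=\gamma\gamma'X^2G+WG,
\end{equation}
the second term being absent for $k=0$. If \eqref{key} vanishes for $k=0,1$, then
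$E_0=E_1=0$, and then it vanishes for all $k$. So $X_HF=0$ is equivalent to
$\alpha=-m\gamma'$ together with $E_1=0$.

Suppose these two conditions hold. As $\alpha\not\equiv0$, the function
$\gamma^2$ is not constant, so $\gamma\gamma'\ne0$ at some value of $u$. At that
one value, $E_1=0$ is an equation of the form \eqref{osc}. Whenever \eqref{osc}
holds, we have for all $u$
\begin{equation}\label{E1}
E_1=\big[(\alpha-mc\gamma^2)'L+(f-mL_0\gamma^2)'\big]G .
\end{equation}
Now $G$ cannot vanish throughout the open set $\{XG\neq0\}$, on which $dL\ne0$.
Thus $L$ is not constant on $\{G\ne0\}$, and both derivatives in \eqref{E1}
vanish. This is \eqref{rad}. Conversely, \eqref{osc} and \eqref{rad} give
$\alpha=-m\gamma'$ and, by \eqref{E1}, $E_1=0$.
\end{proof}

From now on $M=T^*Q$, where $(Q,\mathbf g)$ is a connected (pseudo-)Riemannian
manifold of dimension $n\ge1$, and $L=\frac12g^{ij}p_ip_j+V(q)$. We write
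$\mathbf H(G)$ for the Hessian $\nabla_i\nabla_jG$. For $\kappa\in\mathbb R$ let
\[
S_\kappa(x)=\frac{\sin\sqrt\kappa\,x}{\sqrt\kappa},\quad x,\quad
\frac{\sinh\sqrt{|\kappa|}\,x}{\sqrt{|\kappa|}}
\qquad\text{for }\kappa>0,\ \kappa=0,\ \kappa<0\text{ respectively},
\]
and let $C_\kappa=S_\kappa'$. Then $C_\kappa'=-\kappa S_\kappa$ and
$C_\kappa^2+\kappa S_\kappa^2=1$.

\begin{theorem}\label{main}
Let $G$ be a non-constant function on $Q$. Then $U^m(G)$ is a first integral of
the extension \eqref{H} if and only if, for some $c,L_0\in\mathbb R$,
\begin{enumerate}
\item[$1)$] $G$ and $V$ solve
\begin{gather}
\mathbf H(G)+mc\,\mathbf g\,G=0,\label{hess}\\
\nabla V\cdot\nabla G-2m(cV+L_0)G=0;\label{pot}
\end{gather}
\item[$2)$] $\gamma$ and $H$ have one of the forms
\begin{align*}
&{\rm(a)}\ \ c=0:&\gamma&=-A(u+u_0),&
H&=\tfrac12p_u^2+mA(L+V_0)+mL_0A^2(u+u_0)^2,\\
&{\rm(b)}\ \ c\ne0:&\gamma&=\frac{C_\kappa(x)}{S_\kappa(x)},&
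H&=\tfrac12p_u^2+\frac{m(cL+L_0)}{S_\kappa^2(x)}+W_0,\\
&{\rm(c)}\ \ c\ne0,\ \kappa<0:&\gamma&=-\kappa\frac{S_\kappa(x)}{C_\kappa(x)},&
H&=\tfrac12p_u^2+\frac{\kappa m(cL+L_0)}{C_\kappa^2(x)}+W_0,
\end{align*}
where $x=cu+u_0$, the constants $A\ne0$, $\kappa$, $u_0$, $V_0$, $W_0$ are real,
and the denominators have no zero on $N$.
\end{enumerate}
\end{theorem}

For any $c$ and $L_0$, item~2 can be met on a suitable interval. So $L$ has an
extension with a first integral $U^m(G)$ precisely when item~1 holds.

A solution $G$ of \eqref{hess} is called \emph{complete} if that equation is
completely integrable, that is, if it has $n+1$ linearly independent solutions
near each point of $Q$. Constant curvature $K$ means
\begin{equation}\label{cc}
R(\xi,\eta)Z=K\big(\mathbf g(\eta,Z)\xi-\mathbf g(\xi,Z)\eta\big),\qquad
R(\xi,\eta)=[\nabla_\xi,\nabla_\eta]-\nabla_{[\xi,\eta]}.
\end{equation}
For $n=1$ this holds with every $K$.

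\begin{theorem}\label{complete}
Let $G$ be a non-constant solution of \eqref{hess}. The following are
equivalent:
\begin{enumerate}
\item[$i)$] $G$ is complete and $L$ has an extension with a first integral
$U^m(G)$;
\item[$ii)$] $Q$ has constant curvature $mc$ and \eqref{pot} holds for some
$L_0$.
\end{enumerate}
The extensions in question are those listed in Theorem~{\rm\ref{main}}.
\end{theorem}

\begin{remark}\label{statement}
These are Theorems~1 and~2 of \cite{CDR}, with one correction. Only the forms (a)
and (b) are listed there, with $u_0$ real. The form (c) arises from (b) by adding
$i\pi/(2\sqrt{|\kappa|})$ to $u_0$, and Example~1 shows that over the reals it
cannot be omitted. The assumptions that $G$ is non-constant and
$\alpha\not\equiv0$ are made in \cite{CDR} within the proofs. If $G$ is a nonzero
constant, then $F=Gp_u^m$ is conserved exactly when $\alpha$ and $f$ are
constant; this is the Hamiltonian (a) with $L_0=0$, and $\gamma$ plays no role.
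If $\alpha\equiv0$ were allowed, constant $\gamma$ and $f$ would give a first
integral for every $G$.
\end{remark}

Two short lemmas complete the argument. The first lists the solutions of
\eqref{rad}, and the second counts those of \eqref{hess}.

\begin{lemma}\label{list}
For given $c$ and $L_0$, the solutions of \eqref{rad} with $\alpha\not\equiv0$
are exactly those in item~$2$ of Theorem~{\rm\ref{main}}.
\end{lemma}

\begin{proof}
For $c=0$ we have $\gamma'=-A\ne0$, which is (a) with $V_0=f_0/(mA)$. For $c\ne0$
put $\kappa=A/c$ and $W_0=f_0-m\kappa L_0$. Then \eqref{rad} reads
\[
\gamma'=-c(\gamma^2+\kappa),\qquad
H=\tfrac12p_u^2+m(cL+L_0)(\gamma^2+\kappa)+W_0 .
\]
The functions $\gamma$ in (b) and (c) solve this equation, with
$\gamma^2+\kappa=1/S_\kappa^2$ and $\kappa/C_\kappa^2$ respectively. The first is
$\sqrt\kappa\cot\sqrt\kappa\,x$, $1/x$ or $\sqrt{|\kappa|}\coth\sqrt{|\kappa|}\,x$,
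and takes every value $y$ with $y^2+\kappa>0$. The second is
$\sqrt{|\kappa|}\tanh\sqrt{|\kappa|}\,x$, and takes every value with
$y^2+\kappa<0$. So, for a suitable $u_0$, one of them agrees with any given
solution at a point where $\alpha=mc(\gamma^2+\kappa)\ne0$. By uniqueness they
agree on all of $N$, which then contains no pole.
\end{proof}

\begin{lemma}\label{curv}
On a connected open set, \eqref{hess} has at most $n+1$ linearly independent
solutions. It is completely integrable if and only if $Q$ has constant curvature
$K=mc$.
\end{lemma}

\begin{proof}
Put $K=mc$. On pairs $(a,Z)$, consisting of a function and a vector field, define
the linear connection
\[
D_\eta(a,Z)=\big(\eta a-\mathbf g(\eta,Z),\ \nabla_\eta Z+Ka\,\eta\big).
\]
Its parallel sections are exactly the pairs $(G,\nabla G)$ with $G$ solving
\eqref{hess}. The bundle has rank $n+1$ and a parallel section is determined by
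its value at one point, which gives the bound. It also shows that \eqref{hess} is
completely integrable exactly when $D$ has parallel frames near each point. By
the Frobenius theorem, a connection has such frames if and only if its curvature
vanishes \cite[Chapter~II, Theorem~9.1]{KN}.

For commuting vector fields $\xi$, $\eta$, the two components of
$D_\xi D_\eta(a,Z)$ are
\begin{gather*}
\xi\eta a-\mathbf g(\nabla_\xi\eta,Z)
-\big[\mathbf g(\eta,\nabla_\xi Z)+\mathbf g(\xi,\nabla_\eta Z)\big]
-Ka\,\mathbf g(\xi,\eta),\\
\nabla_\xi\nabla_\eta Z-K\mathbf g(\eta,Z)\xi
+K\big[(\xi a)\eta+(\eta a)\xi+a\nabla_\xi\eta\big].
\end{gather*}
The first line and the bracket in the second are symmetric in $\xi,\eta$.
Therefore
\[
[D_\xi,D_\eta](a,Z)=
\big(0,\ R(\xi,\eta)Z-K(\mathbf g(\eta,Z)\xi-\mathbf g(\xi,Z)\eta)\big),
\]
and $D$ is flat if and only if \eqref{cc} holds.
\end{proof}

\begin{proof}[Proof of Theorems~{\rm\ref{main}} and~{\rm\ref{complete}}]
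Along a trajectory of $L$ the velocity $v^i=g^{ij}p_j$ obeys Newton's law
$\nabla_tv=-\nabla V$. Hence $XG=dG(v)\not\equiv0$ and
$X^2G=\mathbf H(G)(v,v)-\nabla V\cdot\nabla G$. Equation \eqref{osc} becomes
\[
\big(\mathbf H(G)+mc\,\mathbf g\,G\big)(v,v)=\nabla V\cdot\nabla G-2m(cV+L_0)G
\qquad\text{for all }v.
\]
The left side is a quadratic form in $v$ and the right side is independent of
$v$, so this is equivalent to \eqref{hess} and \eqref{pot}.
Proposition~\ref{prop} and Lemma~\ref{list} now give Theorem~\ref{main}. Since a
nonzero $G$ determines the constant $c$ in \eqref{hess}, Theorem~\ref{complete}
follows from Theorem~\ref{main} and Lemma~\ref{curv}.
\end{proof}

\begin{remark}
Summing \eqref{key} against $p_u^{m-k}$ gives $X_HF=U^m(E_0)-mU^{m-1}(E_1)$. This
is equivalent to the identity that \cite{CDR} obtains from commutators, and
$E_0=E_1=0$ is equivalent to the pair of conditions deduced from it there. The
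proof above never needs this factorized form, nor the cancellation of $U^{m-1}$.
\end{remark}

\begin{remark}
The independence of $F$ from the other integrals can also be seen from \eqref{F}.
Let $L_1,\dots,L_r$ be first integrals of $L$. The field $X$ annihilates $H$ and
all $L_i$, and $\partial_{p_u}$ annihilates all $L_i$. Applying these two fields
in turn to a linear relation among $dF,dH,dL_1,\dots,dL_r$ shows that these
differentials are independent wherever the $dL_i$ are independent and
$p_u\,XF\ne0$. By \eqref{F}, $p_u\,XF$ is a polynomial in $p_u$ with leading
coefficient $XG$.
\end{remark}

\section{Applications and examples}

\subsection*{Example 1: $n=1$}

Take $L=\frac12p^2$ on $Q=\mathbb R$, with $m=1$, $c=-1$, $L_0=0$ and $G=e^q$.
The form (c) with $\kappa=-1$ and $u_0=W_0=0$ gives
\[
H=\frac12p_u^2+\frac{p^2}{2\cosh^2u},\qquad F=e^q(p_u-p\tanh u).
\]
This is the geodesic flow of the hyperbolic plane in Fermi coordinates. Here
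$1/\alpha=\cosh^2u$ is not constant, so $H$ is not of the form (a). Nor is it of
the form (b) on any interval: there $1/\alpha$ is a multiple of
$S_\kappa^2(cu+u_0)$, an analytic function with a real zero.

\subsection*{Example 2: $n\ge2$}

Let $L_1$ be any natural Hamiltonian with $n-1$ degrees of freedom and metric
$\mathbf h$, and put
\[
L=\tfrac12p_s^2+e^{-2s}L_1,\qquad G=e^s .
\]
Then $XG=p_sG$ and $X^2G=2LG$, which is \eqref{osc} with $c=-1/m$ and $L_0=0$.
For every $m$, the form (c) gives the extension and first integral
\[
H=\frac12p_u^2+\frac{L}{\cosh^2(u/m)},\qquad
F=\big(p_u-\tanh(u/m)\,X\big)^m(e^s).
\]
For $m=2$, for instance,
$F=e^s\big(p_u^2-2p_up_s\tanh(u/2)+2L\tanh^2(u/2)\big)$. The metric
$ds^2+e^{2s}\mathbf h$ of $L$ is one of the warped metrics associated with
\eqref{hess} in \cite{Ta}. It has constant curvature $-1$ exactly when
$\mathbf h$ is flat. So Theorem~\ref{main} applies to every $\mathbf h$, while
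$G$ is complete only in the flat case.

\section{Conclusions}

The extension theorem reduces to the coefficient formula \eqref{key}, an
evaluation at one value of $u$, and Newton's law. The explicit list of
Hamiltonians follows from uniqueness for a first-order equation, and the
constant curvature condition is the flatness of one connection. No step divides
by $G$, and $\gamma\gamma'$ is inverted at a single point only, so the zeros of
these functions need no separate treatment. Proposition~\ref{prop} does not use
the form of $L$ or $G$. It therefore also proves the version in \cite{CDRgen} for
Poisson manifolds and momentum-dependent $G$, on which the later generalizations
are built.

\end{document}
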